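\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newenvironment{rk}{\begin{remark}\rm}{\end{remark}}
\newenvironment{exa}{\begin{example}\rm}{\end{example}}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\pfof}[1]{\noindent{\it Proof of #1.~~}}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Rows and columns determine the quotients of subspaces of $C\op R$}
\author{Claude}
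\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Junge and Xu proved that a homogeneous quotient of a subspace of $C\op R$ is determined by its column and row fundamental sequences, provided these sequences are regular. We remove both regularity and homogeneity: every linear map $u$ between two quotients of subspaces of $C\op R$ satisfies
$$\|u\|_{cb}\le 2\sqrt2\,\max\big(\|\id_C\ot u\|,\ \|\id_R\ot u\|\big).$$
We also compute $\|u\|_{cb}$, up to universal constants, by counting singular values. As a consequence, the homogeneous spaces of any dimension are classified by pairs of quasi-concave sequences, and we obtain their mutual distances, exactness constants and projection constants without a regularity assumption. In infinite dimension, the $1$-homogeneous spaces are classified up to complete isometry by the probability measures on $[0,1]$. In contrast, the representation by weights has no analogue without homogeneity: some quotient of a subspace of $C\op R$ fails the operator approximation property.
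\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

An operator space $E$ carries norms on matrices of every size. The simplest of these are the norms of single columns and single rows, that is, the norms of $C\ot_{\min}E$ and $R\ot_{\min}E$, where $C$ and $R$ are the column and row Hilbert spaces. In general they say little about $E$, even if $E$ is Hilbertian. For instance, they are equivalent for $C+R$ and $\min(\ell_2)$, two spaces which are not completely isomorphic.

This paper is concerned with the class $QS(C\op R)$ of quotients of subspaces of $C\op R$. By the work of Pisier and Shlyakhtenko \cite{PS}, Haagerup and Musat \cite{HM}, Junge \cite{J2} and Xu \cite{X}, these are, up to complete isomorphism, the separable operator spaces $E$ such that $E$ and $E^*$ both embed in noncommutative $L_1$-spaces. Junge and Xu \cite{JX} studied the subclass $HQS(C\op R)$ of homogeneous spaces. They represented its infinite dimensional members by weighted column and row spaces, and attached to each of them the \emph{fundamental sequences}
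$$\Phi_{c,F}(k)=\Big\|\sum_{i=1}^k e_{i1}\ot e_i\Big\|^2_{C\ot_{\min}F},\qquad
\Phi_{r,F}(k)=\Big\|\sum_{i=1}^k e_{1i}\ot e_i\Big\|^2_{R\ot_{\min}F},$$
where $(e_i)$ is an orthonormal basis of $F$. Their main theorem \cite[Theorem~0.1]{JX} says that these sequences determine $F$ if they are \emph{regular}. This means that for each of them the ratio $\Phi(n)/\Phi(k)$, $n\ge k$, lies between constant multiples of $(n/k)^\alpha$ and $(n/k)^\beta$, for some $0<\alpha\le\beta<1$.

We show that this is an instance of a principle valid in all of $QS(C\op R)$. For a linear map $u:E\to F$ let $\|u\|_c$ and $\|u\|_r$ be the norms of $\id_C\ot u$ and $\id_R\ot u$ on the minimal tensor products. To fix the constants, we always take $C\op R$ in the $\ell_\infty$-sense and understand membership in $QS(C\op R)$ completely isometrically.

\begin{thm}\label{main}
Let $E,F\in QS(C\op R)$. Then every linear map $u:E\to F$ satisfies
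$$\max(\|u\|_c,\|u\|_r)\le\|u\|_{cb}\le2\sqrt2\,\max(\|u\|_c,\|u\|_r).$$
In particular, the norms of $C\ot_{\min}E$ and $R\ot_{\min}E$ determine the operator space structure of $E$ up to complete isomorphism.
\end{thm}

The theorem is elementary when $F\subset C\op R$, because the completely bounded norm of a map into $C$ (resp.\ $R$) is its column (resp.\ row) norm. The difficulty comes from spaces such as Pisier's $OH$, which are not exact. We will see that $2\sqrt2$ cannot be replaced by $1$, and that no constant works if $E$ is allowed to be a matrix algebra, even for $F=OH$. We do not know the best constant.

The proof also yields a formula for $\|u\|_{cb}$ involving only Hilbert space data. A \emph{presentation} of $E\in QS(C\op R)$ is a completely isometric inclusion $E\subset(H_1^c\op H_2^r)/Z$, with $H_1,H_2$ Hilbert spaces. It defines quadratic forms on $E$ by
\begin{equation}\label{Q}
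Q_E(s,t;\xi)=\inf\big\{s\|h\|^2+t\|k\|^2:\ (h,k)\in H_1\op H_2\mbox{ lifts }\xi\big\},\qquad s,t>0.
\end{equation}
Let $N_u(t,L)$ be the supremum of the dimensions of the subspaces $V\subset E$ such that
$$Q_F(1,t;u\xi)>L\,Q_E(1,t;\xi)\quad\mbox{for all }\xi\in V\setminus\{0\}.$$
Thus $N_u(t,L)$ counts the singular values of $u$ larger than $\sqrt L$ for the Hilbert norms of parameter $t$.

\begin{thm}\label{spectral}
For any presentations of $E,F\in QS(C\op R)$ and any linear map $u:E\to F$, put
$$\kappa(u)=\inf\Big\{\sqrt L:\ \sum_{j\in\mathbb Z}2^{-|j|}N_u(2^j,L)<1\Big\}.$$
Then $\kappa(u)/\sqrt6\le\|u\|_{cb}\le15\,\kappa(u)$.
\end{thm}

We return to homogeneous spaces. We call $F$ \emph{$\lambda$-homogeneous} if it has an equivalent Hilbert norm $|\cdot|$ whose unitaries have completely bounded norm at most $\lambda$. An orthonormal basis then identifies $F$ with $\ell_2^n$, $1\le n\le\infty$. For a nonzero finite positive measure $\mu$ on $[0,1]$ let
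$$m_\mu(s,t)=\int_{[0,1]}\frac{st}{(1-\theta)s+\theta t}\,d\mu(\theta).$$
There is a $1$-homogeneous \emph{model space} $F_\mu\in QS(C\op R)$, equal to $\ell_2$ as a vector space, whose forms are $m_\mu(s,t)|\xi|^2$. We write $F_\mu^n$ for its $n$-dimensional version. A positive sequence $\Phi$ is \emph{quasi-concave} if $\Phi(k)$ is nondecreasing and $\Phi(k)/k$ is nonincreasing.

\begin{thm}\label{class}
Let $E,F\in HQS(C\op R)$ have the same dimension $n\le\infty$.
\begin{enumerate}[\rm(i)]
\item There is a measure $\mu$ such that $\id:F\to F_\mu^n$ is a complete isomorphism.
\item Let
$$D(E,F)=\sup_{k\le n}\,\max\Big(\frac{\Phi_{c,F}(k)}{\Phi_{c,E}(k)},\ \frac{\Phi_{r,F}(k)}{\Phi_{r,E}(k)}\Big).$$
Then $\|\id:E\to F\|_{cb}^2\sim D(E,F)$ and $d_{cb}(E,F)^2\sim D(E,F)\,D(F,E)$.
\item The fundamental sequences of $F_\mu^n$ are quasi-concave. Conversely, any two quasi-concave sequences of length $n$ with first term $1$ are, up to a universal factor, the fundamental sequences of some $F_\mu^n$.
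\end{enumerate}
The constants in {\rm(i)} and {\rm(ii)} depend only on the homogeneity constants.
\end{thm}

So the fundamental sequences form a complete invariant, and its range is known. Part (i) for $n=\infty$ is the representation theorem of \cite{JX} in another parametrization. In that case there is also an exact statement.

\begin{thm}\label{isom}
Every infinite dimensional $1$-homogeneous space in $QS(C\op R)$ is completely isometric to $F_\mu$ for exactly one probability measure $\mu$ on $[0,1]$. Moreover,
$$d_{cb}(F_\mu,F_\nu)^2=\sup\frac{m_\nu}{m_\mu}\,\cdot\,\sup\frac{m_\mu}{m_\nu}.$$
\end{thm}

The functions $m_\mu$ with $\mu$ a probability measure are the operator means of Kubo and Ando \cite{KA}. Theorem~\ref{isom} thus identifies $2\log d_{cb}$ with Hilbert's projective metric on these means.

Junge and Xu used their theorem to compute, for regular spaces, the exactness constant $ex$, the completely $1$-summing norm $\pi_1^o$ and the projection constant $\lambda_{cb}$ \cite[Theorems~0.2--0.4]{JX}. We can now treat all homogeneous spaces, and by Theorem~\ref{class} it suffices to consider the models. For a quasi-concave sequence $\Phi$ on $\{1,\dots,n\}$ put $\Phi(0)=0$, let $\wh\Phi$ be its least concave majorant, and let $\Delta\wh\Phi(k)=\wh\Phi(k)-\wh\Phi(k-1)$. Define
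$$[\Phi,\Psi]=\sum_{k=1}^n\Delta\wh\Phi(k)\,\Delta\wh\Psi(k).$$
We recall from \cite[Theorem~3.11]{JX} that $\Phi_{c,F^*}(k)=k/\Phi_{c,F}(k)$ for $1$-homogeneous $F$, and likewise for rows.

\begin{thm}\label{inv}
Let $E,F$ be model spaces of finite dimension $n$, normalized by $\|e_1\|=1$. The following hold with universal constants.
\begin{enumerate}[\rm(i)]
\item If $\Phi_{c,F}(n)\le\Phi_{r,F}(n)$, then
$$ex(F)^2\sim\frac n{\Phi_{r,F}(n)}\,\Phi_{c,F}\Big(\Big\lfloor\frac{\Phi_{r,F}(n)}{\Phi_{c,F}(n)}\Big\rfloor\Big).$$
Otherwise the same holds with $c$ and $r$ exchanged.
\item $\pi_1^o(\id:E\to F)^2\sim n\big([\Phi_{c,E^*},\Phi_{r,F}]+[\Phi_{r,E^*},\Phi_{c,F}]\big)$.
\item $\lambda_{cb}(F)^2\sim n\big([\Phi_{c,F^*},\Phi_{r,F}]+[\Phi_{r,F^*},\Phi_{c,F}]\big)^{-1}$.
\end{enumerate}
\end{thm}

Theorem~\ref{main} removes homogeneity from the uniqueness half of the theorem of Junge and Xu. One may ask whether the representation half extends as well, that is, whether every space in $QS(C\op R)$ can be described by weights attached to the vectors of a basis. The answer is negative.

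\begin{thm}\label{oap}
Some $X\in QS(C\op R)$ fails the operator approximation property. In particular, $X$ fails the completely bounded approximation property and has no completely bounded basis.
\end{thm}

Hilbertian operator spaces without the operator approximation property were first constructed by Arias \cite{A}; see also Oikhberg and Ricard \cite{OR}. The point here is that $X$ belongs to $QS(C\op R)$. We know of no earlier example in this class.

\medskip

Several of our tools have earlier sources. The norms $\|u\|_c$ and $\|u\|_r$ were used by Mathes \cite{M} and by Neal and Russo \cite{NR}. The forms \eqref{Q} are quadratic $K$-functionals; their role in this subject goes back to Junge's use of the Pusz--Woronowicz formula \cite{J1} and to Xu's real interpolation approach \cite{X}. Lemma~\ref{norm} below is modelled on Pisier's formula for the norms of $(C,R)_\theta$ \cite[Theorem~8.4]{P1}. The new ingredient is the dimension estimate of Lemma~\ref{count}. It is elementary, and the proofs of Theorems~\ref{main}--\ref{isom} do not use any Grothendieck inequality.

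Section~1 expresses the matrix norms through the forms \eqref{Q}. Theorems~\ref{main} and \ref{spectral} are proved in section~2, Theorems~\ref{class} and \ref{isom} in section~3, and Theorem~\ref{inv} in section~4. The last section contains the examples, including the space $X$. All operator spaces are separable, $c$ denotes a universal constant, and $a\sim b$ means that $a/b$ and $b/a$ are bounded by constants of the kind indicated.

\section{Preliminaries}

We refer to \cite{ER,P2} for operator space theory. Fix a presentation $E\subset(H_1^c\op H_2^r)/Z$. The function $Q_E(s,t;\xi)$ is nondecreasing, concave and homogeneous of degree one in $(s,t)$, and
$$\|\xi\|^2\le Q_E(1,1;\xi)\le2\|\xi\|^2.$$
Exchanging rows and columns amounts to exchanging $s$ and $t$, and we will often state only one of two symmetric assertions.

Identify the quotient, as a vector space, with the orthogonal complement $\mathcal H$ of $Z$ in the Hilbert space $H_1\op_2H_2$. Let $P$ be the projection onto $H_1$ and $A$ its compression to $\mathcal H$, so that $0\le A\le1$. A similar operator appears in \cite[Proposition~2.1]{X}.

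\begin{lem}\label{form}
The infimum in \eqref{Q} is attained at a lifting which depends linearly on $\xi$, and
$$Q_E(s,t;\xi)=\big\la\big(s^{-1}A+t^{-1}(1-A)\big)^{-1}\xi,\xi\big\ra=m_{\mu_\xi}(s,t),$$
where $\mu_\xi$ is the spectral measure of $A$ at $\xi$.
\end{lem}

\pf Let $T=sP+t(1-P)$. The compression of $T^{-1}$ to $\mathcal H$ is $B=s^{-1}A+t^{-1}(1-A)$. Hence $z=T^{-1}B^{-1}\xi$ lifts $\xi$. Since $Tz$ is orthogonal to $Z$, this lifting minimizes $\la Tz,z\ra$, and the minimum is $\la B^{-1}\xi,\xi\ra$. \cqd

\begin{lem}\label{norm}
For $x\in M_{p,q}(E)$,
\begin{equation}\label{sup}
\|x\|^2=\sup\ \sum_{i\le p,\,j\le q}Q_E\big(\alpha_j,\beta_i;(UxV)_{ij}\big),
\end{equation}
where $U,V$ are scalar unitary matrices and $\alpha_j,\beta_i>0$ satisfy $\sum_j\alpha_j+\sum_i\beta_i\le1$. Given $\e>0$, restricting to weights at least $\e/(1+(p+q)\e)$ divides the supremum by at most $1+(p+q)\e$.
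\end{lem}

\pf A lifting $(h,k)$ of $x$ has squared norm
$$\max(\|h^*h\|,\|kk^*\|)=\sup\big\{\Tr(a\,h^*h)+\Tr(b\,kk^*):\ a\in M_q^+,\ b\in M_p^+,\ \Tr\,a+\Tr\,b\le1\big\}.$$
The expression in braces is convex in $(h,k)$ and affine in $(a,b)$, which ranges over a compact convex set. By the minimax theorem we may exchange this supremum with the infimum over liftings. After multiplying $x$ by unitaries, $a$ and $b$ are diagonal, with entries $\alpha_j$ and $\beta_i$. The expression becomes $\sum_{i,j}(\alpha_j\|h_{ij}\|^2+\beta_i\|k_{ij}\|^2)$, which can be minimized entry by entry. This gives \eqref{sup} with nonnegative weights. To obtain positive weights and the last assertion, add $\e$ to each weight and divide by $1+(p+q)\e$. \cqd

In particular, if $Q_F(s,t;u\xi)\le LQ_E(s,t;\xi)$ for all $s,t,\xi$, then $\|u\|_{cb}^2\le L$. Another special case is that a column $x=(\xi_i)\in M_{p,1}(E)$ satisfies
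\begin{equation}\label{col}
\sum_iQ_E(1,t_i;\xi_i)\le\Big(1+\sum_it_i\Big)\|x\|^2\qquad(t_i>0).
\end{equation}

Given presentations of $E_1,\dots,E_d$, take the Hilbert direct sums of the spaces $H_1$, of the spaces $H_2$ and of the spaces $Z$. This defines a space $E_1\boxplus\dots\boxplus E_d\in QS(C\op R)$ with forms $\sum_lQ_{E_l}(s,t;\xi_l)$.

\begin{lem}\label{sum}
Let $Y$ be an operator space and $u_l:E_l\to Y$ completely bounded. Then $(\xi_l)\mapsto\sum_lu_l\xi_l$ has completely bounded norm at most $2(\sum_l\|u_l\|_{cb}^2)^{1/2}$ on $E_1\boxplus\dots\boxplus E_d$.
\end{lem}

\pf Assume $Y\subset B(H)$. Compose $u_l$ with the quotient map from the preimage of $E_l$, and extend the result to the whole direct sum of the column and row spaces. The extension has the form $(h,k)\mapsto a_lh+b_lk$ with $\|a_l\|_{cb},\|b_l\|_{cb}\le\|u_l\|_{cb}$. A map $a$ on a column space satisfies $\|a\|_{cb}^2=\|\sum_ia(e_i)a(e_i)^*\|$. So $(h_l)\mapsto\sum_la_lh_l$ has completely bounded norm at most $(\sum_l\|u_l\|_{cb}^2)^{1/2}$, and the same holds for the $b_l$. Add these two maps, restrict, and pass to the quotient. \cqd

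We now define the model spaces. Give $\mathcal H=L_2(\mu;\ell_2)$ the quotient structure induced by the map $(h,k)\mapsto\sqrt\theta\,h+\sqrt{1-\theta}\,k$ on $\mathcal H^c\op\mathcal H^r$, and let $F_\mu$ be the subspace of constant functions. Pointwise minimization gives $Q_{F_\mu}(s,t;\xi)=m_\mu(s,t)|\xi|^2$. Hence every bounded map on $F_\mu$ has completely bounded norm equal to its norm. If $\mu$ has no atoms at $0$ and $1$, then $F_\mu$ is the space $K_{u_c,u_r}$ of \cite{JX} for the weights $1/\theta$ and $1/(1-\theta)$. Atoms at $1$ and $0$ correspond to intersecting with multiples of $C$ and $R$.

Let $x_{p,q}\in M_{p,q}(F_\mu)$ have orthonormal entries. The entries of $Ux_{p,q}V$ are again orthonormal, so \eqref{sup} and the concavity of $m_\mu$ give
\begin{equation}\label{rect}
\|x_{p,q}\|^2=\sup_{\alpha+\beta=1}m_\mu(p\alpha,q\beta)=\sup_{s,t>0}\frac{m_\mu(s,t)}{s/p+t/q}.
\end{equation}
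It follows that the fundamental sequences of $F_\mu$ are quasi-concave and satisfy
\begin{equation}\label{fund}
\tfrac12m_\mu(k,1)\le\Phi_c(k)\le m_\mu(k,1),\qquad\tfrac12m_\mu(1,k)\le\Phi_r(k)\le m_\mu(1,k).
\end{equation}

\section{Completely bounded maps in $QS(C\op R)$}

In this section $E$ and $F$ are arbitrary spaces in $QS(C\op R)$ with fixed presentations. A map which is bounded on columns need not be uniformly bounded for the forms $Q(1,t;\cdot)$ as $t\to0$. The next lemma shows, however, that it can expand only few directions.

\begin{lem}\label{count}
If $u:E\to F$ satisfies $\|u\|_c\le1$ and $L\ge3$, then
$$\sum_{j\ge0}2^{-j}N_u(2^{-j},L)\le\frac2{L-1}.$$
\end{lem}

\pf For each $i\ge1$ for which it exists, let $t_i$ be the largest $t\in\{1,\frac12,\frac14,\dots\}$ with $N_u(t,L)\ge i$. These indices form an initial segment of the positive integers, and
$$\sum_{j\ge0}2^{-j}N_u(2^{-j},L)=\sum_i\ \sum_{j:\,N_u(2^{-j},L)\ge i}2^{-j}\le2\sum_it_i.$$

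We choose vectors $\xi_i\in E$ inductively, and denote by $(h_i,k_i)$ the optimal lifting of $\xi_i$ for $Q_E(1,t_i;\cdot)$. There is an $i$-dimensional subspace on whose nonzero vectors $Q_F(1,t_i;u\xi)>LQ_E(1,t_i;\xi)$. The optimal lifting is linear, so this subspace contains a vector $\xi_i\ne0$ for which $k_i$ is orthogonal to $k_1,\dots,k_{i-1}$. Normalize $\xi_i$ by
$$Q_E(1,t_i;\xi_i)=\|h_i\|^2+t_i\|k_i\|^2=t_i.$$
Let $x$ be the column $(\xi_1,\dots,\xi_p)$ and $\sigma=t_1+\dots+t_p$. The column $(h_i)$ has squared norm $\sum\|h_i\|^2\le\sigma$ over $H_1^c$. The $k_i$ are orthogonal and of norm at most $1$, so the column $(k_i)$ has norm at most $1$ over $H_2^r$. Thus $\|x\|^2\le\max(\sigma,1)$. Applying \eqref{col} to $ux$, we get
$$L\sigma<\sum_{i\le p}Q_F(1,t_i;u\xi_i)\le(1+\sigma)\max(\sigma,1).$$
As $L\ge3$, no partial sum $\sigma$ lies in $[1,2]$. Since $t_i\le1$, all partial sums are therefore less than $1$. The inequality then gives $\sigma<1/(L-1)$ for every $p$. \cqd

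Because the expanded directions are few, they fit into a single column. This allows us to drop the factor $1+\sum t_i$ of \eqref{col} at the cost of an additive term.

\begin{lem}\label{key}
Let $\|u\|_c\le1$. For every column $x=(\xi_i)\in M_{p,1}(E)$ and all $t_i\in(0,1]$,
$$\sum_iQ_F(1,t_i;u\xi_i)\le6\sum_iQ_E(1,t_i;\xi_i)+2\|x\|^2.$$
\end{lem}

\pf Choose $\tau_i\in\{1,\frac12,\frac14,\dots\}$ with $t_i\le\tau_i<2t_i$, and consider the Hermitian forms
$$B_\tau(\xi)=Q_F(1,\tau;u\xi)-3Q_E(1,\tau;\xi).$$
By monotonicity and homogeneity of the forms $Q$, it suffices to prove $\sum_iB_{\tau_i}(\xi_i)\le2\|x\|^2$.

For each $\tau$, multiply the block $(\xi_i)_{\tau_i=\tau}$ by a scalar unitary matrix which diagonalizes its Gram matrix for $B_\tau$. This changes neither $\|x\|$ nor $\sum_iB_{\tau_i}(\xi_i)$. So we may assume that the vectors of each block are $B_\tau$-orthogonal. Let $I=\{i:B_{\tau_i}(\xi_i)>0\}$. The vectors $\xi_i$ with $i\in I$ and $\tau_i=\tau$ are linearly independent, and $B_\tau$ is positive definite on their span. Hence there are at most $N_u(\tau,3)$ of them, and Lemma~\ref{count} gives $\sum_{i\in I}\tau_i\le1$. Applying \eqref{col} to the column $(u\xi_i)_{i\in I}$, we obtain
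$$\sum_iB_{\tau_i}(\xi_i)\le\sum_{i\in I}Q_F(1,\tau_i;u\xi_i)\le2\|ux\|^2\le2\|x\|^2,$$
as required. \cqd

\pfof{Theorem~\ref{main}} The first inequality is clear. For the second, assume $\|u\|_c,\|u\|_r\le1$ and let $x\in M_{p,q}(E)$ have norm at most $1$. Take weights $\alpha_j,\beta_i$ as in Lemma~\ref{norm}. For fixed $j$, apply Lemma~\ref{key} to the column $(x_{ij})_{i:\,\beta_i\le\alpha_j}$ with $t_i=\beta_i/\alpha_j$, and multiply by $\alpha_j$:
$$\sum_{i:\,\beta_i\le\alpha_j}Q_F(\alpha_j,\beta_i;ux_{ij})\le6\sum_{i:\,\beta_i\le\alpha_j}Q_E(\alpha_j,\beta_i;x_{ij})+2\alpha_j.$$
For fixed $i$, the row version of the lemma gives
$$\sum_{j:\,\alpha_j<\beta_i}Q_F(\alpha_j,\beta_i;ux_{ij})\le6\sum_{j:\,\alpha_j<\beta_i}Q_E(\alpha_j,\beta_i;x_{ij})+2\beta_i.$$
Adding all these inequalities and using \eqref{sup} in $E$, we find $\sum_{i,j}Q_F(\alpha_j,\beta_i;ux_{ij})\le6+2$. The same holds for $UxV$ in place of $x$. Thus $\|ux\|^2\le8$ by \eqref{sup} in $F$. \cqd

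\pfof{Theorem~\ref{spectral}} Suppose $\|u\|_{cb}\le1$. Lemma~\ref{count} and its row version, with $L=6$, give $\sum_{j\in\mathbb Z}2^{-|j|}N_u(2^j,6)\le4/5$. Hence $\kappa(u)\le\sqrt6$.

Conversely, suppose $\sum_j2^{-|j|}N_u(2^j,1)<1$. Then $N_u(1,1)=0$, so $\|u\|^2\le2$. We claim that $\|u\|_c^2\le27$. Let $x=(\xi_i)\in M_{p,1}(E)$ have norm at most $1$. Equivalently, the map $w:R^p\to E$ with $we_i=\xi_i$ is completely contractive. Let $F\subset B(H)$, and for a unit vector $\zeta\in H$ consider the complete contraction $v:F\to H^c$, $v\eta=\eta\zeta$. Then $\|ux\|$ is the supremum over $\zeta$ of the Hilbert--Schmidt norm of $T=vuw$.

In the obvious presentations, $Q(1,t;\cdot)$ equals $t|\cdot|^2$ on $R^p$ and $|\cdot|^2$ on $H^c$. The three inequalities
$$Q_E(1,t;wa)\le3t|a|^2,\qquad Q_F(1,t;uwa)\le Q_E(1,t;wa),\qquad|Ta|^2\le3Q_F(1,t;uwa)$$
hold for $a$ in subspaces of $\mathbb C^p$ of codimension at most $N_w(t,3)$, $N_u(t,1)$ and $N_v(t,3)$, respectively. On their intersection, $|Ta|^2\le9t|a|^2$. Denoting singular values by $s_i$ and applying Lemma~\ref{count} to $v$ and $w$, we deduce
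$$\sum_{j\ge0}2^{-j}\,\#\{i:s_i(T)^2>9\cdot2^{-j}\}\le3.$$
For $0<y\le1$, the numbers $2^{-j}<y$ add up to at least $y$. Since $s_i(T)^2\le2$, it follows that $\sum_is_i(T)^2\le27$. This proves the claim. By symmetry $\|u\|_r^2\le27$, and Theorem~\ref{main} gives $\|u\|_{cb}^2\le216<15^2$. \cqd

\section{Classification of homogeneous spaces}

We begin with the representation. In infinite dimension we follow the idea of \cite[Theorem~2.3]{JX}, which is to move the basis to infinity; Lemma~\ref{norm} lets us do so without loss in the constants. In finite dimension we average.

\begin{prop}\label{rep}
Let $F\in QS(C\op R)$ be $\lambda$-homogeneous of dimension $n\le\infty$. There is a measure $\mu$ such that
$$\lambda^{-1}\|x\|_{F_\mu^n}\le\|x\|_F\le2\lambda\|x\|_{F_\mu^n}$$
for all matrices $x$ over $F$. If $n=\infty$, the factor $2$ can be omitted.
\end{prop}

\pf Assume first $n<\infty$. Let $G$ be the group of signed permutation matrices, and let $Y$ be the $\boxplus$-sum of $|G|$ copies of $F$. Define
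$$J:F\to Y,\quad J\xi=|G|^{-1/2}(g\xi)_{g\in G},\qquad
S:Y\to F,\quad S(\xi_g)=|G|^{-1/2}\sum_gg^{-1}\xi_g.$$
Then $SJ=\id$. We have $\|J\|_{cb}\le\lambda$ by Lemma~\ref{norm} and $\|S\|_{cb}\le2\lambda$ by Lemma~\ref{sum}. Moreover,
$$Q_Y(s,t;J\xi)=\frac1{|G|}\sum_gQ_F(s,t;g\xi)=\frac{|\xi|^2}n\sum_{k=1}^nQ_F(s,t;e_k)=m_\mu(s,t)|\xi|^2,$$
where $\mu=n^{-1}\sum_k\mu_{e_k}$. Thus $\|Jx\|=\|x\|_{F_\mu^n}$, and the result follows.

Now let $n=\infty$, and let $\mathcal H$ and $A$ be as in Lemma~\ref{form}. The basis $(e_k)$ is weakly null in $\mathcal H$, with norms bounded above and away from $0$. Choose a subsequence $(f_k)$ such that $\mu_{f_k}$ converges weak$^*$ to some $\mu\ne0$, and $|\la A^rf_k,f_l\ra|\le1/l$ whenever $k<l$ and $0\le r<l$. By polynomial approximation,
$$\lim_{N\to\infty}\la\varphi(A)f_{N+k},f_{N+l}\ra=\delta_{kl}\int\varphi\,d\mu,$$
uniformly for $\varphi$ in a compact subset of $C[0,1]$. Let $T_Ne_k=f_{N+k}$. By Lemma~\ref{form}, $Q_F(s,t;T_N\xi)$ tends to $m_\mu(s,t)|\xi|^2$, uniformly for $(s,t,\xi)$ in a compact subset of $(0,\infty)^2\times\ell_2^d$, for each finite $d$. The last assertion of Lemma~\ref{norm} then shows that $\|T_Nx\|_F\to\|x\|_{F_\mu}$ for every matrix $x$ over $\ell_2^d$. On $\ell_2^d$ the map $T_N$ agrees with a unitary of $F$. Hence $\lambda^{-1}\|x\|_F\le\|T_Nx\|_F\le\lambda\|x\|_F$, and we conclude by density. \cqd

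The finite dimensional case of the next lemma is due to Zhang \cite{Zh}.

\begin{lem}\label{dist}
For $E=F_\mu^n$ and $F=F_\nu^n$ with $n\le\infty$,
$$d_{cb}(E,F)=\|\id:E\to F\|_{cb}\,\|\id:F\to E\|_{cb}.$$
\end{lem}

\pf Let $u:E\to F$ be a complete isomorphism. Unitaries are complete isometries, so we may assume $u$ positive, and diagonal if $n<\infty$. In the latter case, average $u$ and $u^{-1}$ over conjugations by cyclic permutations. This gives $n^{-1}\Tr(u)\,\|\id:E\to F\|_{cb}\le\|u\|_{cb}$ and the analogous bound for $u^{-1}$. It remains to use $\Tr(u)\Tr(u^{-1})\ge n^2$.

If $n=\infty$ and $\e>0$, then $u$ has an infinite dimensional spectral subspace on which $\gamma\le u\le(1+\e)\gamma$ for some $\gamma>0$. Restricting to it and using homogeneity, we get $\gamma\|\id:E\to F\|_{cb}\le\|u\|_{cb}$ and $\|\id:F\to E\|_{cb}\le(1+\e)\gamma\|u^{-1}\|_{cb}$. \cqd

\pfof{Theorem~\ref{class}} Part (i) is Proposition~\ref{rep}.

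(ii) We may assume $E=F_\mu^n$ and $F=F_\nu^n$. By Lemma~\ref{dist} it suffices to estimate $\|\id\|_{cb}$, and for this we may assume $n<\infty$. Put $D=D(E,F)$. Clearly $D\le\|\id\|_{cb}^2$. For $1\le\rho\le8n$ let $k=\min(\lfloor\rho\rfloor,n)$. Then $k\le\rho\le8k$, and \eqref{fund} gives
$$m_\nu(\rho,1)\le8\,m_\nu(k,1)\le16D\,m_\mu(k,1)\le16D\,m_\mu(\rho,1).$$
Similarly $m_\nu(1,\rho)\le16D\,m_\mu(1,\rho)$. So $N_{\id}(2^j,16D)$ vanishes if $2^{|j|}\le8n$, and it is at most $n$ otherwise. Thus $\sum_j2^{-|j|}N_{\id}(2^j,16D)\le1/2$, and Theorem~\ref{spectral} yields $\|\id\|_{cb}\le60\sqrt D$.

(iii) The first assertion follows from \eqref{rect}. Let $\Phi_c,\Phi_r$ be quasi-concave with first term $1$. For such a sequence $\Phi$ we have $\Phi(k)\le k$ and $\Phi(k)\le\Phi(l)(1+k/l)$. Hence $\wh\Phi(1)=1$ and $\Phi\le\wh\Phi\le2\Phi$. Being concave and nondecreasing, the majorants can be written as
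\begin{equation}\label{cl}
\wh\Phi_c(k)=\sum_{l\le n}c_l\min(k,l),\qquad\wh\Phi_r(k)=\sum_{l\le n}r_l\min(k,l),
\end{equation}
with $c_l,r_l\ge0$ and $\sum c_l=\sum r_l=1$. If $n=\infty$, the index $l=\infty$ is included. Let
$$\mu=\sum_l\big(c_l\,\delta_{l/(l+1)}+r_l\,\delta_{1/(l+1)}\big).$$
Then $m_\mu(s,t)$ is within a factor $2$ of
\begin{equation}\label{min}
\sum_l\big(c_l\min(s,lt)+r_l\min(ls,t)\big).
\end{equation}
At $(k,1)$ and $(1,k)$ this sum equals $\wh\Phi_c(k)+1$ and $\wh\Phi_r(k)+1$. We conclude by \eqref{fund}. \cqd

\pfof{Theorem~\ref{isom}} By Proposition~\ref{rep} the space is some $F_\mu$, and rescaling $\mu$ does not change the complete isometry class. We claim that
$$\|\id:F_\mu\to F_\nu\|_{cb}^2=\sup\frac{m_\nu}{m_\mu}.$$
The inequality $\le$ follows from Lemma~\ref{norm}. For the converse, let $L$ be the left side, and suppose that $m_\mu(s,t)\le as+bt$ for all $s,t$, with $a,b$ positive rationals. Write $(a,b)=\gamma(1/p,1/q)$ with integers $p,q$. By \eqref{rect}, $\|x_{p,q}\|^2\le\gamma$ in $F_\mu$. Hence $\|x_{p,q}\|^2\le L\gamma$ in $F_\nu$, which means that $m_\nu(s,t)\le L(as+bt)$. By \eqref{Q}, $m_\mu$ is the infimum of such linear functions, so $m_\nu\le Lm_\mu$.

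The distance formula now follows from Lemma~\ref{dist}. If $\mu,\nu$ are probability measures and $d_{cb}(F_\mu,F_\nu)=1$, it gives $m_\mu=m_\nu$. The Taylor coefficients of $m_\mu(1,t)/t$ at $t=1$ are, up to sign, the moments of $\mu$. Hence $\mu=\nu$. \cqd

For model spaces, $N_u(t,L)$ is the number of $k$ with $s_k(u)^2m_\nu(1,t)>Lm_\mu(1,t)$, where $s_k(u)$ are the approximation numbers of $u$ on $\ell_2$. Theorem~\ref{spectral} therefore describes all completely bounded maps between homogeneous spaces.

\begin{cor}
Let $\psi(y)$ be the sum of $2^{-|j|}$ over all $j\in\mathbb Z$ with $y\,m_\nu(1,2^j)>m_\mu(1,2^j)$. For every bounded $u:F_\mu\to F_\nu$ we have, with universal constants,
$$\|u\|_{cb}^2\sim\inf\Big\{L>0:\ \sum_k\psi\big(s_k(u)^2/L\big)<1\Big\}.$$
\end{cor}

\section{Exactness, injectivity and completely $1$-summing maps}

We use the following three known results. The definitions of $ex$, $\pi_1^o$ and $\lambda_{cb}$ are those of \cite{JX}.
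\begin{enumerate}[(a)]
\item \cite[Corollary~0.7]{PS} If $E_1,E_2$ are exact, every completely bounded $T:E_1\to E_2^*$ factors through some $H^c\op H^r$, with constant at most $c\,ex(E_1)\,ex(E_2)\|T\|_{cb}$.
\item \cite[Proposition~4.5]{JX} For weights with $\int\min(u_c,u_r)<\infty$, let $K_{u_c,u_r}$ be the space of constant functions in $L_2^c(u_c;\ell_2)+L_2^r(u_r;\ell_2)$. If $E^*$ and $F$ are the $n$-dimensional versions of $K_{u_c,u_r}$ and $K_{v_c,v_r}$, then, with universal constants,
$$\pi_1^o(\id:E\to F)\sim\inf\big\{\sqrt n\,\|a\|_{\mathcal A}+n\|b\|_{\mathcal B}:\ a+b=1\big\}.$$
Here $\mathcal A=L_2(\min(u_c\ot v_c,u_r\ot v_r))$ and $\mathcal B=L_2(u_c)\ot_\pi L_2(v_r)+L_2(u_r)\ot_\pi L_2(v_c)$.
\item \cite[Lemma~5.2]{JX} An $n$-dimensional $1$-homogeneous space $F$ satisfies $\pi_1^o(\id_F)\,\lambda_{cb}(F)=n$.
\end{enumerate}

\pfof{Theorem~\ref{inv}} (i) Write $\Phi_c,\Phi_r$ for the sequences of $F$. Put $\rho=\Phi_r(n)/\Phi_c(n)\in[1,n]$ and $q=\lfloor\rho\rfloor$. Let $G$ be the $n$-dimensional model space with $m(s,t)=(\Phi_c(n)s+\Phi_r(n)t)/n$. It is a subspace of $C\op R$, so $ex(G)=1$. By \eqref{rect},
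$$\Phi_{c,G}(k)=\frac{\Phi_r(n)}n\max\Big(\frac k\rho,1\Big),\qquad\Phi_{r,G}(k)=\frac{\Phi_r(n)}n\,k.$$
Quasi-concavity gives $D(F,G)\le1$. It also gives $\Phi_r(k)\le k$ and $\Phi_c(k)\min(\rho/k,1)\le2\Phi_c(q)$, whence $D(G,F)\le2n\Phi_c(q)/\Phi_r(n)$. The upper estimate follows from Theorem~\ref{class} and $ex(F)\le d_{cb}(F,G)$.

For the lower estimate, note that the quotient $(H_1^c\op H_2^r)/Z$ containing $F$ is the dual of a space with exactness constant at most $2$. Applying (a) to the inclusion of $F$, we obtain complete contractions $v:F\to H^c$ and $w:F\to H^r$ such that
$$\|x\|\le c\,ex(F)\max(\|vx\|,\|wx\|)$$
for all matrices $x$ over $F$. Testing on the column and the row formed by the basis gives $\Tr(v^*v)\le\Phi_c(n)$ and $\Tr(w^*w)\le\Phi_r(n)$. So the operator $v^*v/\Phi_c(n)+w^*w/\Phi_r(n)$ has trace at most $2$, and it is at most $4/n$ on a subspace of dimension at least $n/2$. Let $x$ be a column of $k=\lceil q/2\rceil$ orthonormal vectors of this subspace. Then
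$$\|x\|^2=\Phi_c(k)\ge\frac{\Phi_c(q)}2,\qquad\|vx\|^2\le\frac{4k\Phi_c(n)}n\le\frac{4\Phi_r(n)}n,\qquad\|wx\|^2\le\frac{4\Phi_r(n)}n.$$
This proves (i).

(ii) The space $E^*$ is $1$-homogeneous and $2$-completely isomorphic to a space in $QS(C\op R)$. Let $c_l,r_l$ be the coefficients in \eqref{cl} for its fundamental sequences. On two copies of $\{1,\dots,n\}$, define $(u_c,u_r)$ to be $(c_l,lc_l)$ on the first copy and $(lr_l,r_l)$ on the second. The forms of $K_{u_c,u_r}$ are within a factor $2$ of $|\xi|^2$ times \eqref{min}. By Theorem~\ref{class}, $E^*$ is therefore the $n$-dimensional version of $K_{u_c,u_r}$, up to universal constants. Define $c_l',r_l'$ and $(v_c,v_r)$ in the same way for $F$.

Since $u_c\le nu_r$ and $v_c\le nv_r$, and since the projective norm dominates the Hilbert tensor norm, we have $\|b\|_{\mathcal A}\le\sqrt n\,\|b\|_{\mathcal B}$. Thus the infimum in (b) equals $\sqrt n\,\|1\|_{\mathcal A}$. Summing over the four pairs of copies,
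$$\|1\|_{\mathcal A}^2=2+\sum_{l,l'}c_lr'_{l'}\min(l,l')+\sum_{l,l'}r_lc'_{l'}\min(l,l').$$
As $\sum_{l\ge k}c_l=\Delta\wh\Phi_{c,E^*}(k)$, and similarly for the other coefficients, the two sums are $[\Phi_{c,E^*},\Phi_{r,F}]$ and $[\Phi_{r,E^*},\Phi_{c,F}]$. Each is at least $1$, and (ii) follows.

(iii) Combine (ii) and (c). \cqd

\begin{rk}
The formula of \cite[Theorem~0.4]{JX} does not remain true without regularity. For $E=F=C^n\cap R^n$ it would give $\pi_1^o(\id)^2\sim n\log(n+1)$, whereas the correct order is $n$.
\end{rk}

\section{Examples}

We start with the column $p$-spaces $C_p$. They belong isometrically to $QS(C\op R)$ \cite[Theorem~3.1]{X}, so they are model spaces. Their fundamental sequences are $k^{1-1/p}$ and $k^{1/p}$ \cite[Proposition~6.1]{JX}. Theorem~\ref{inv} thus gives
$$\lambda_{cb}(C_p^n)^2\sim n\Big(\sum_{k=1}^nk^{|1-2/p|-1}\Big)^{-1},$$
uniformly in $n$ and $1\le p\le\infty$. This joins the two regimes $p=2$ and $p\ne2$ of \cite{JX}.

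The next two examples show the limits of Theorem~\ref{main}. We use the formula $\|\sum a_k\ot e_k\|^2=\|\sum a_k\ot\bar a_k\|$ for $OH=C_2$ \cite{P1}. In particular, the squared norm of a row or column over $OH$ is the Hilbert--Schmidt norm of its Gram matrix.

\begin{exa}
\emph{The constant in Theorem~\ref{main} is at least $(6/5)^{1/4}$.} Consider $\id:E\to OH$, where $E=C\cap\sqrt{3/2}\,R$. The Gram matrix of a column in the unit ball of $E$ has trace at most $1$ and norm at most $2/3$. That of a row has trace at most $2/3$. Hence $\|\id\|_c^4\le5/9$ and $\|\id\|_r^4\le4/9$. On the other hand, $x_{3,2}$ has squared norm $3$ in $E$ and $\sqrt6$ in $OH$. So $\|\id\|_{cb}^4\ge2/3$.
\end{exa}

\begin{exa}
\emph{Theorem~\ref{main} fails for maps from matrix algebras to $OH$.} Let $E$ be the $\ell_\infty$-sum of the row spaces $R^{4^j}$, $1\le j\le J$. It is completely contractively complemented in a matrix algebra. Let $u:E\to OH$ map the summands onto mutually orthogonal subspaces, acting on the $j$-th one as $2^{-j/2}$ times an isometry.

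If $x$ is a column in the unit ball of $E$, the Gram matrix of $ux$ is $\sum_j2^{-j}G_j$, where $0\le G_j\le1$ and $G_j$ has rank at most $4^j$. Hence $\|u\|_c^4\le\sum_{j,l}2^{-|j-l|}\le3J$. For a row we have $\Tr\,G_j\le1$ instead, so $\|u\|_r\le1$.

Now let $v_{jk}$, $k\le4^j$, be isometries with orthogonal ranges acting on the $j$-th factor of $\ell_2^{\ot J}$. Let $(f_{jk})_k$ be the basis of $R^{4^j}$. Then $x=\sum_{j,k}v_{jk}\ot f_{jk}$ has norm $1$, and $\|ux\|^2=\|\sum_jW_j\|$ with $W_j=2^{-j}\sum_kv_{jk}\ot\bar v_{jk}$. Each $W_j$ is a nonsurjective isometry, so it has almost invariant unit vectors. Taking tensor products of these vectors, we find $\|u\|_{cb}^2\ge J$. Thus $\|u\|_{cb}/\max(\|u\|_c,\|u\|_r)\ge(J/3)^{1/4}$.
\end{exa}

We finish with the space of Theorem~\ref{oap}. In the spirit of \cite{OR}, we use mutually incomparable homogeneous spaces to force every completely bounded map to commute with given operators modulo a Schatten class. Such commutation obstructs finite rank approximation, as in Voiculescu's work on quasicentral approximate units \cite{V}. The conclusion is reached by Enflo's trace argument \cite{En}.

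Let $k_j=4^{2^j}$ for $j\ge0$. For $a\in\mathbb Z/6\mathbb Z$ put
$$m_a(s,t)=\sum_{j\equiv a}\frac{\sqrt{k_j}\,st}{s+k_jt},\qquad m_a'=\sum_{b\ne a}m_b.$$
These functions are of the form $m_\mu$, because $\sum_jk_j^{-1/2}<\infty$. Let $F_a$ and $F_a'$ be the corresponding model spaces, and let $S_p$ denote the Schatten class.

\begin{lem}\label{schatten}
Let $p=1024$. Every completely bounded $T:F_a'\to F_a$ satisfies $\|T\|_{S_p}\le c\|T\|_{cb}$.
\end{lem}

\pf Let $j\equiv a$. Then $m_a(k_j,1)\ge\sqrt{k_j}/2$, while
$$m_a'(k_j,1)\le\sum_{l<j}\sqrt{k_l}+k_j\sum_{l>j}k_l^{-1/2}\le4k_j^{1/4}.$$
If $0<\gamma<s_k(T)$, then $|T\xi|\ge\gamma|\xi|$ on some $k$-dimensional subspace. Apply $T$ to a column formed by an orthonormal basis of this subspace. By Lemma~\ref{norm} we get $\gamma^2\Phi_{c,F_a}(k)\le\|T\|_{cb}^2\Phi_{c,F_a'}(k)$. Together with \eqref{fund}, this gives $s_{k_j}(T)\le4k_j^{-1/8}\|T\|_{cb}$. Since $k_{j+6}=k_j^{64}$, we deduce that $s_k(T)\le c\,k^{-1/512}\|T\|_{cb}$ for all $k$. \cqd

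\pfof{Theorem~\ref{oap}} Let $\Gamma$ be the free product of three groups of order two, with generators $g_1,g_2,g_3$. Let $U_i$ be left translation by $g_i$ on $\ell_2(\Gamma)$. Enumerate the six projections $(1\pm U_i)/2$ as $P_a$, $a\in\mathbb Z/6\mathbb Z$. Realize $F_a$ and $F_a'$ on the Hilbert space $\ell_2(\Gamma)$. Let $X$ be $\ell_2(\Gamma)$ with the structure induced by the embedding $\xi\mapsto(P_a\xi)_a$ into $F_0\boxplus\dots\boxplus F_5$. Then $X\in QS(C\op R)$ and
$$Q_X(s,t;\xi)=\sum_am_a(s,t)\,|P_a\xi|^2.$$
Since $\sum_aP_a=3$, the norm of $X$ is equivalent to that of $\ell_2(\Gamma)$.

By Lemma~\ref{norm}, the maps $1-P_a:F_a'\to X$ and $P_a:X\to F_a$ are completely contractive. Lemma~\ref{schatten} therefore gives $\|P_au(1-P_a)\|_{S_p}\le c\|u\|_{cb}$ for every $u\in CB(X)$. If $P=(1+U_i)/2$, then $u-U_iuU_i=2Pu(1-P)+2(1-P)uP$. Hence
\begin{equation}\label{comm}
\|u-U_iuU_i\|_{S_p}\le c\|u\|_{cb},\qquad i=1,2,3.
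\end{equation}

Let $\Gamma_r$ be the set of reduced words of length $r$, so that $|\Gamma_r|=3\cdot2^{r-1}$ for $r\ge1$. Define
$$\omega_r(u)=\frac1{|\Gamma_r|}\sum_{g\in\Gamma_r}\la u\delta_g,\delta_g\ra.$$
Deleting the first letter maps $\Gamma_r$ onto $\Gamma_{r-1}$ with fibres of equal size. If $g$ begins with $g_i$, then $\la u\delta_g,\delta_g\ra-\la u\delta_{g_ig},\delta_{g_ig}\ra$ is the diagonal entry of $u-U_iuU_i$ at $g$. The $\ell_p$-norm of the diagonal of an operator is at most its $S_p$-norm. By H\"older's inequality and \eqref{comm},
$$|\omega_r(u)-\omega_{r-1}(u)|\le c\,2^{-r/p}\|u\|_{cb}.$$
As $X$ is reflexive, $CB(X)$ is the dual of the operator space projective tensor product $X\wh\ot X^*$. So the finite tensors $\omega_r$ converge in norm to some $\omega\in X\wh\ot X^*$. We have $\omega(\id)=1$. On the other hand, $\omega(u)=0$ for every finite rank $u$, because $\la u\delta_g,\delta_g\ra\to0$ as $g\to\infty$.

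Thus $\omega$ has trace $1$ and induces the zero operator on $X$. This is impossible in a space with the operator approximation property \cite[Section~11.2]{ER}. The failure of the completely bounded approximation property can also be seen directly: if finite rank maps $u_\alpha$ with bounded cb-norms converged pointwise to $\id$, then $\omega(u_\alpha)$ would tend to $1$. \cqd

\begin{rk}
Suppose a space has forms $\sum_km_{\mu_k}(s,t)|\xi_k|^2$ in some basis. Then its coordinate projections are completely contractive by Lemma~\ref{norm}. So $X$ is not completely isomorphic to any space of this kind. The example also shows that the approximation property invoked in the proof of \cite[Proposition~4.7]{JX} does not hold throughout $QS(C\op R)$. None of our arguments relies on that proposition.
\end{rk}

\end{document}
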